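\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[Sharp restriction estimates on metric cones]{Sharp angular regularity in the restriction estimates for the Schr\"odinger equation on metric cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M=(0,\infty)\times\Sigma$ be a metric cone of dimension $n\geq3$. We prove the scale-invariant $L^p\to L^q$ restriction estimates for the Schr\"odinger flow on $M$, for all $2(n+1)/n<q<\infty$, with a loss of $(n-2)|\frac12-\frac1p|$ angular derivatives. For $p\geq2$ this loss is optimal as soon as one geodesic of length $\pi/2$ in $\Sigma$ has non-conjugate endpoints. For $1<p<2$ we find the optimal loss, which is smaller, when $\Sigma$ has no conjugate points within length $\pi/2$. For $n=2$ the estimate without loss follows on every cone from the Euclidean one.
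\end{abstract}
\maketitle

\begin{center}
\begin{minipage}{120mm}
{\small{\bf Key Words:} Restriction estimate, metric cone, angular regularity, half-wave group}\\
{\small{\bf AMS Classification:} 42B37, 35Q41, 58J40.}
\end{minipage}
\end{center}

\section{Introduction and Statement of Main Result}

Let $(\Sigma,h)$ be a closed Riemannian manifold of dimension $d=n-1\geq1$, and give $M=(0,\infty)_r\times\Sigma$ the metric $g=\mathrm{d}r^2+r^2h$. Let $H$ be the Friedrichs extension of $-\Delta_g+V(\theta)/r^2$, where $V$ is smooth and real and $-\Delta_h+V\geq0$. This paper concerns the solution $u=e^{itH}u_0$ of $i\partial_tu+Hu=0$. Put
\[
P=\big(-\Delta_h+V+\tfrac14(n-2)^2\big)^{1/2},\qquad \Lambda=(1-\Delta_h+V)^{1/2}.
\]
The distorted Fourier transform of \cite{Z} is the unitary involution of $L^2(M)$
\[
\F_Hf(\rho,\cdot)=\int_0^\infty(r\rho)^{-\frac{n-2}2}J_P(r\rho)f(r,\cdot)\,r^{n-1}\dd r,
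\]
where $J_P(x)$ acts as the Bessel function $J_\nu(x)$ on the $\nu$-eigenspace of $P$. We also allow the normalizations $\F_H^\vartheta=e^{i\vartheta P}\F_H$, $\vartheta\in\R$. On $\R^n$ the classical Fourier transform is a constant multiple of $\F_H^{-\pi/2}$. The exponents of the restriction problem are
\begin{equation}\label{range}
1<p<\frac{2(n+1)}n,\qquad q=\frac{n+2}{n}\,p'>\frac{2(n+1)}n,
\end{equation}
and we ask for which $\sigma$ one has
\begin{equation}\label{main}
\|e^{itH}u_0\|_{L^q(\R\times M)}\leq C\|\Lambda^\sigma\F_H^\vartheta u_0\|_{L^p(M)},\qquad u_0\in L^2(M).
\end{equation}

Zhang \cite[Theorem 1.1]{Z} treated radial data and, for general data, proved \eqref{main} when $\vartheta=0$, $p\geq2$ and
\begin{equation}\label{old}
\sigma=(n-1)\Big(\frac12-\frac1q\Big)+\frac2{nq}.
\end{equation}
(His $s$ is $\sigma/2$.) Zhang and Zheng \cite[Theorem 1.1]{ZZ} removed the loss at $p=2$: if $n\geq3$ and $P^2>0$, then
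\begin{equation}\label{str}
\|e^{itH}u_0\|_{L^{q_0}(\R\times M)}\leq C\|u_0\|_{L^2(M)},\qquad q_0=2(n+2)/n.
\end{equation}
Further estimates with angular loss are in \cite{CGX} for potentials that may be negative, in \cite{GZZ} for the wave equation, and in \cite{MZZ} for $\R^n$. In Euclidean space, the preprint \cite{OA} proves the diagonal restriction conjecture for positively curved surfaces in $\R^3$; see \cite{Ch} for spheres in all dimensions. We use no such result when $n\geq3$. As far as we know, the optimal $\sigma$ for $\F_H$ was not known for any $p\neq2$ when $n\geq3$.

The proof in \cite{Z} passes from $L^2(\Sigma)$ to $L^q(\Sigma)$ by Sobolev embedding. We instead write $J_P(x)$ as an average of the half-wave group $e^{-isP}$, as in \cite{CT,JZ}. At radial frequency $1$, angular frequency $\lambda$ and radius $R\geq\lambda$, the solution operator then factors into a fixed-time half-wave operator and an oscillatory integral operator which moves the angle by only $\lambda/R$. The first factor may have arbitrary caustics, but its loss can be measured in local $L^2$ norms by the method of Seeger, Sogge and Stein \cite{SSS}. The second can be estimated in the same norms by Lee's bilinear theorem \cite{Lee} and the arguments of \cite{TVV,BG}. The combined loss is largest at $R\sim\lambda^2$ and decays geometrically on both sides. This gives the endpoint value of $\sigma$.

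To state the results, let
\[
A=(n-2)\Big|\frac12-\frac1p\Big|,
\]
and let $k_\vartheta\leq n-2$ be the largest rank, over both signs and all $\theta\in\Sigma$, of the maps $\zeta\mapsto\exp_\theta((\vartheta\pm\frac\pi2)\zeta)$ on the unit sphere of $T_\theta\Sigma$. Thus $k_0=n-2$ exactly when some geodesic of length $\pi/2$ has non-conjugate endpoints. This is the case for $M=\R^n$.

\begin{theorem}\label{thm1}
Let $n\geq3$ and $\vartheta\in\R$, and let $p,q$ satisfy \eqref{range}.

$1)$ On every cone, \eqref{main} holds with $\sigma=A$.

$2)$ If $p\geq2$, then \eqref{main} requires $\sigma\geq k_\vartheta(\frac12-\frac1p)$. In particular, if $k_\vartheta=n-2$, then \eqref{main} holds if and only if $\sigma\geq(n-2)(\frac12-\frac1p)$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $n\geq3$, $\vartheta=0$, $1<p<2$, $q=\frac{n+2}np'$ and
\[
\sigma_*=\max\Big\{\frac A3,\ A-\frac2{nq}\Big\}.
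\]

$1)$ On every cone, \eqref{main} fails for $\sigma<\sigma_*$.

$2)$ If no geodesic of length at most $\pi/2$ in $\Sigma$ has conjugate endpoints, then \eqref{main} holds for $\sigma>\sigma_*$. It also holds for $\sigma=\sigma_*$, except possibly when $q=\frac{2(n^2-1)}{n(n-2)}$.
\end{theorem}

\begin{theorem}\label{thm3}
Let $n=2$, $1<p<3$ and $q=2p'$. If
\begin{equation}\label{euc}
\|e^{it\Delta}f\|_{L^q(\R\times\R^2)}\leq C\|\hat f\|_{L^p(\R^2)},
\end{equation}
then \eqref{main} holds with $\sigma=0$ on every cone and for every $\vartheta$.
\end{theorem}

{\bf Remarks:}

i). The number $A$ is smaller than \eqref{old} for all $p\geq2$ in \eqref{range}. As $q\to2(n+1)/n$, \eqref{old} tends to $\frac12$ and $A$ tends to $\frac{n-2}{2(n+1)}$, which is $\frac18$ for $n=3$. Non-radial data with $p<2$ are not treated in \cite{Z}.

ii). Take the scattering normalization $\vartheta=\pm\pi/2$ and $n\geq3$. By Theorem \ref{thm1}, a lossless estimate for a single $p>2$ forces all geodesics leaving a point of $\Sigma$ to meet again at length $\pi$. So the literal analogue of the restriction conjecture is false on all other cones. This reflects the fact that the scattering matrix quantizes the geodesic flow at time $\pi$ \cite{MeZ}.

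iii). Estimate \eqref{euc} is known for $q>10/3$ \cite{Tao}. Theorem 1.1 of the preprint \cite{OA} states that the extension operator of a compact positively curved surface in $\R^3$ is bounded from $L^q$ to $L^q$ for $q>3$. Interpolating this with the bilinear estimate of \cite{Tao} and applying \cite[Theorem 2.2]{TVV} gives \eqref{euc} for all $q>3$. With that input, Theorem \ref{thm3} covers the whole range \eqref{range}.

iv). Apart from the endpoint in Theorem \ref{thm2}, we leave two cases open. For $p<2$ on cones with conjugate points within length $\pi/2$, we only show that the optimal $\sigma$ for $\F_H$ lies in $[\sigma_*,A]$. For $p>2$ and $k_\vartheta<n-2$ our two bounds differ; this case contains the Euclidean restriction problem.

\medskip
Implicit constants may depend on $\Sigma,V,\vartheta$ and the exponents, but never on the scales $\lambda,R,\alpha,\gamma,\delta$. The integer $N$ is arbitrarily large, and $\|\cdot\|_{p\to q}$ is the operator norm from $L^p(\Sigma)$ to $L^q(\Sigma)$.

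Section 2 collects the tools, and Section 3 proves the main localized estimate. The three theorems are proved in Sections 4, 5 and 6.

\section{Preliminary}

\subsection{The expression of the solution}
For a family $\M(x)$, $x>0$, of operators on $\Sigma$, put
\[
\E[\M]b(t,r,\cdot)=\int_0^\infty e^{it\rho^2}\M(r\rho)b(\rho,\cdot)\rho^{n-1}\dd\rho .
\]
Separation of variables \cite[(2.22)]{Z} gives
\[
u=\E[\J]b,\qquad b=\F_H^\vartheta u_0,\qquad \J(x)=x^{-\frac{n-2}2}J_P(x)e^{-i\vartheta P}.
\]
By density we may assume that $b$ is a finite sum of eigenfunctions of $P$ with coefficients in $C_c^\infty(0,\infty)$. Replacing the region $\rho\sim1$, $r\sim R$ by $\rho\sim2^j$, $r\sim2^{-j}R$ multiplies the $L^p\to L^q$ norm of $\E[\M]$ by $2^{-jE}$, where
\[
E=\frac{n+2}q-\frac n{p'}.
\]

\subsection{The half-wave group}
Let $1=\sum\beta_\lambda(\nu)$, $\lambda=1,2,4,\dots$, be a Littlewood--Paley partition of $[0,\infty)$, with $\beta_\lambda$ supported in $[\lambda/2,2\lambda]$ for $\lambda>1$. Let $\tilde\beta_\lambda$ be similar cutoffs with $\tilde\beta_\lambda\beta_\lambda=\beta_\lambda$, and put $\J_\lambda=\J\beta_\lambda(P)$. We use the following standard facts; see \cite{So,SeS,Ho}.

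(a) If $|m|\leq1$, then $\|m(P)\tilde\beta_\lambda(P)\|_{1\to\infty}\lesssim\lambda^d$. If $|(\lambda\partial_\nu)^lm|\lesssim_l1$ for all $l$, then $\|m(P)\tilde\beta_\lambda(P)\|_{p\to q}\lesssim\lambda^{d(1/p-1/q)}$ for $p\leq q$. For $1<p<\infty$, the norm $\|\Lambda^\sigma f\|_p$ is equivalent to $\|(\sum\lambda^{2\sigma}|\beta_\lambda(P)f|^2)^{1/2}\|_p$, and the same holds with $\tilde\beta_\lambda$.

(b) For small $|y|$, the kernel of $e^{iyP}\tilde\beta_\lambda(P)$ is
\[
\lambda^d\int_{T_\omega\Sigma}e^{i\lambda(\langle v,\zeta\rangle+y|\zeta|)}\mathfrak a_\lambda(y,\theta,\omega,\zeta)\dd\zeta+O(\lambda^{-N}),\qquad v=\exp_\omega^{-1}\theta .
\]
Here $\mathfrak a_\lambda$ is bounded in $C^\infty$ and supported where $|\zeta|\sim1$ and $\theta$ is near $\omega$.

(c) For bounded $s$, up to a kernel $O(\lambda^{-N})$, the operator $e^{-isP}\beta_\lambda(P)$ is a finite sum of operators which, after a cutoff and in suitable coordinates, have the form
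\[
Wf(\theta)=\int e^{i\varphi(s,\theta,\zeta)}\mathfrak a_\lambda(s,\theta,\zeta)\hat f(\zeta)\dd\zeta .
\]
The phase is homogeneous of degree one, with $\det\varphi_{\theta\zeta}\neq0$ and $|\partial_s\varphi|\sim|\zeta|$. The amplitudes are bounded in $S^0$ and supported where $|\zeta|\sim\lambda$ and $(s,\theta,\zeta/|\zeta|)$ lies in a small set \cite[Proposition 25.3.3]{Ho}.

(d) For fixed $s$ and $1<p<\infty$, $\|e^{isP}\beta_\lambda(P)\|_{p\to p}\lesssim\lambda^A$ \cite{SSS}.

The next lemma is a version of (d) at larger scales. Its proof uses the decomposition of \cite{SSS}.

\begin{lemma}\label{wave}
Fix $s\in\R$ and $2\leq p\leq\infty$. Let $\lambda^{-1}\lesssim\delta\leq1$, and let $\{B\}$ be a boundedly overlapping family of balls of radius $\sim\delta$ in $\Sigma$. Then
\[
\Big(\sum_B\|e^{isP}\beta_\lambda(P)f\|_{L^2(B)}^p\Big)^{1/p}\lesssim\delta^{\frac12-\frac1p}\|f\|_p .
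\]
\end{lemma}

\begin{proof}
The case $p=2$ is clear. By interpolation, duality and (c), it suffices to prove $\|Wf\|_1\lesssim\delta^{1/2}\|f\|_2$ for $f$ supported in $\{|\omega|\lesssim\delta\}$. Split $W=\sum W_j$ smoothly according to $O(\delta^{-(d-1)/2})$ boundedly overlapping sectors $\Gamma_j$ of aperture $\delta^{1/2}$ in $\zeta$.

Fix $j$, rotate so that $e_1$ is the axis of $\Gamma_j$, and put $Y(\theta)=\partial_\zeta\varphi(\theta,e_1)$. By homogeneity, on the support of the amplitude,
\[
|\partial_{\zeta_1}^k\partial_{\zeta'}^l(\varphi-Y\cdot\zeta)|\lesssim\lambda^{1-k-|l|}\delta^{(2-|l|)_+/2},
\]
and the same holds after differentiation in $\theta$. Since $\lambda\delta\gtrsim1$, any product of the operators $\delta^{-1}\partial_{\zeta_1}$ and $\delta^{-1/2}\partial_{\zeta'}$, applied to $e^{i(\varphi-Y\cdot\zeta)}$ times the amplitude of $W_j$, gives the same exponential times a function with bounded $\theta$-derivatives. Applied to $\hat f$, these operators multiply $f$ by $-i\omega_1/\delta$ or $-i\omega'/\delta^{1/2}$.

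Integrate by parts, expand the resulting amplitudes in Fourier series in $\theta$, and use the $L^2$ boundedness of Fourier integral operators. This gives
\[
\big\|(1+|Y_1|/\delta+|Y'|/\delta^{1/2})^{d}\,W_jf\big\|_2\lesssim c_j:=\sum_{|l|\leq d}\big\|\widehat{(\omega/\delta)^lf}\big\|_{L^2(\Gamma_j)},
\]
and $\sum c_j^2\lesssim\|f\|_2^2$. As $Y$ is a diffeomorphism on the $\theta$-support, Cauchy--Schwarz gives $\|W_jf\|_1\lesssim\delta^{(d+1)/4}c_j$. Finally, $\sum c_j\lesssim\delta^{-(d-1)/4}\|f\|_2$.
\end{proof}

\begin{lemma}\label{kernel}
Let $U_s(\theta,\omega)$ be the kernel of $e^{-isP}\beta_\lambda(P)$. For each bounded interval $I$ we have $\int_I|U_s|\dd s\lesssim\lambda^{d-1}$. If $\Sigma$ has no conjugate points within length $s_1$, then
\[
\int_{\delta\leq|s|\leq s_1}|U_s|\dd s\lesssim\lambda^{d-1}(\lambda\delta)^{-\frac{d-1}2},\qquad\lambda^{-1}\leq\delta\leq1 .
\]
\end{lemma}

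\begin{proof}
Integration by parts in $|\zeta|$ bounds the kernel of each $W$ in (c) by
\[
\lambda^d\int_{|\zeta|=1}(1+\lambda|\varphi-\omega\cdot\zeta|)^{-N}\dd\zeta .
\]
Since $|\partial_s\varphi|\sim1$ here, the first claim follows.

For small $s$, (b) and stationary phase on spheres give
\[
|U_s|\lesssim\lambda^d(1+\lambda D)^{-\frac{d-1}2}(1+\lambda||s|-D|)^{-N},\qquad D=\operatorname{dist}(\theta,\omega).
\]
For the other $s$, the absence of conjugate points means that $\varphi_{\zeta\zeta}$ has rank $d-1$. Stationary phase in the $d-1$ angular variables then bounds the kernel of $W$ by $\lambda^{(d+1)/2}(1+\lambda|\varphi_0(s,\theta,\omega)|)^{-N}$, where the critical value $\varphi_0$ satisfies $|\partial_s\varphi_0|\sim1$. Integration in $s$ gives the second claim.
\end{proof}

\subsection{The Bessel function}
We have $|J_\nu(x)|\leq(x/2)^\nu/\Gamma(\nu+1)$ and $P\geq(n-2)/2$. Hence, for some small $c_1>0$,
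\begin{equation}\label{small}
\|\J_\lambda(x)\|_{1\to\infty}\lesssim e^{-\lambda},\qquad x\leq8c_1\lambda .
\end{equation}

\begin{lemma}\label{bessel}
Let $\chi\in C_c^\infty(-\pi,\pi)$ be even and equal to $1$ near $[-\frac\pi2,\frac\pi2]$. Then, for $x>0$ and $\nu\geq0$,
\[
J_\nu(x)=\frac1{2\pi}\int\chi(s)e^{i(x\sin s-\nu s)}\dd s+O\big((1+x+\nu)^{-N}\big).
\]
\end{lemma}

\begin{proof}
We may assume $x+\nu\geq1$. Schl\"afli's formula \cite[\S6.2]{Wa} expresses $2\pi J_\nu(x)$ as the integral of $e^{i(x\sin s-\nu s)}$ along the path through $-\pi-i\infty$, $-\pi$, $\pi$, $\pi-i\infty$. Extend $\chi$ by zero to this path. On the support of $1-\chi$ we have $|x\cos s-\nu|\gtrsim x\cosh(\operatorname{Im}s)+\nu$, and on the two rays the integrand has modulus at most $e^{-(x+\nu)|\operatorname{Im}s|}$. Integrate by parts $N$ times along the path. No terms arise at the corners, where the integrand is holomorphic.
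\end{proof}

\subsection{The bilinear estimate}
We use the following case of Lee's theorem \cite[Theorem 1.1]{Lee}. Let $(t,y)\in\R\times\R^n$ and $\eta\in\R^n$ range over fixed boxes. Let $\phi(t,y,\eta)$ be a sufficiently small smooth perturbation of
\[
y\cdot\eta+\tfrac12\langle B(t)\eta,\eta\rangle,
\]
where $B$ is symmetric and smooth, and $B'(t)\geq c>0$. Put $T_\mu F=\int e^{i\mu\phi}F\dd\eta$. If the supports of $F_1,F_2$ are at distance at least $\frac12$, then for $\mu\gtrsim1$, $\epsilon>0$ and $q\geq2(n+3)/(n+1)$,
\begin{equation}\label{lee}
\big\||T_\mu F_1\,T_\mu F_2|^{1/2}\big\|_q\lesssim\mu^{-\frac{n+1}q+\kappa+\epsilon}\big(\|F_1\|_2\|F_2\|_2\big)^{1/2}
\end{equation}
with $\kappa=0$. The constant is uniform when $c$ is fixed and $\phi$ stays bounded in $C^\infty$. This stability is also what is used in the rescaling argument of \cite{Lee}; see \cite{ST} for versions with rough coefficients. Interpolation with H\"ormander's bound $\|T_\mu F\|_2\lesssim\mu^{-n/2}\|F\|_2$ gives \eqref{lee} for all $q\geq2$, with
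\[
\kappa=\kappa(q)=\max\Big\{0,\ \frac{n+3}{2q}-\frac{n+1}4\Big\}.
\]

\section{Localized estimates of Hankel transforms}

In this section $b$ is supported in $1\leq\rho\leq2$, and $\|\cdot\|_{q,R}$ denotes the $L^q$ norm on $\R\times\{z\in M:R\leq r\leq2R\}$. We allow $q$ to leave the scaling line. This will let us sum over the frequencies without loss.

\begin{proposition}\label{local}
Let $n\geq3$, $2<p<2(n+1)/n$ and $q_*=\frac{n+2}np'$. There is $c>0$ such that, for all $q$ near $q_*$, all $R>0$ and all dyadic $\lambda\geq1$,
\begin{equation}\label{loc}
\|\E[\J_\lambda]b\|_{q,R}\lesssim\lambda^{A+E}\min\Big\{\frac R{\lambda^2},\frac{\lambda^2}R\Big\}^{c}\|b\|_p .
\end{equation}
\end{proposition}

We need two lemmas. The first uses only the oscillation in $(t,r)$.

\begin{lemma}\label{radial}
Let the suprema below be taken over $R/2\leq x\leq8R$.

$({\rm i})$ If $q\geq2$ and $p\geq q'$, then $\|\E[\M]b\|_{q,R}\lesssim R^{n/q}\sup\|\M(x)\|_{p\to q}\|b\|_p$.

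$({\rm ii})$ If $2\leq p<q<4$ and $R\geq1$, then
\[
\|\E[e^{\pm ix}\M]b\|_{q,R}\lesssim R^{\frac dq+\frac3{2q}-\frac1{2p'}}\sum_{j\leq2}\sup\|(x\partial_x)^j\M(x)\|_{p\to q}\|b\|_p .
\]
\end{lemma}

\begin{proof}
Part (i) follows from the Hausdorff--Young inequality in $t$ and the inequalities of Minkowski and H\"older.

For (ii), a cutoff and a Fourier series in $\log x$ give $\M(x)=\sum_kx^{ik}\M_k$ on $[R,4R]$, with $\sum\|\M_k\|_{p\to q}$ bounded by the sum of the suprema. For each $k$ and $\theta$ we apply
\[
\Big\|\int_1^2e^{it\rho^2\pm ir\rho}f(\rho)\dd\rho\Big\|_{L^q(\R\times[R,2R])}\lesssim R^{\frac3{2q}-\frac1{2p'}}\|f\|_p ,
\]
and then use Minkowski's inequality, as $p\leq q$. The displayed bound follows by interpolating between Plancherel's theorem in $t$, at $p=q=2$, and the restriction theorem for the parabola on the line $q=3p'>4$ \cite{Zy}.
\end{proof}

Let $\mathcal D_\alpha$ denote the dyadic cubes of side $\alpha$ in $\R^n$.

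\begin{lemma}\label{osc}
Let $S(z,\xi)$ be smooth near $(z_0,\xi_0)\in M\times\R^n$, with $\det S_{z\xi}\neq0$ and $|\partial_zS|_g^2=\xi_1$. Put
\[
Tf(t,z)=\int e^{iR(t\xi_1+S(z,\xi))}f(\xi)\dd\xi .
\]
For $2\leq q\leq4$ and $\epsilon>0$ there are neighbourhoods $Z$ of $z_0$ and $\Xi$ of $\xi_0$ with the following property. Let $R$ be large, let $\Theta\subset\R^{n-1}$ be a dyadic cube of side $\gamma$ with $R^{-1/2}\lesssim\gamma\leq1$, and let $f$ be supported in $\Xi\cap(\R\times\Theta)$. Then
\begin{equation}\label{ref}
R^{\frac{n+1}q}\|Tf\|_{L^q(\R\times Z)}\lesssim(R\gamma^2)^\epsilon\sum_{R^{-1/2}\lesssim\alpha\leq1}C_\alpha\Big(\sum_{\tau\in\mathcal D_\alpha}\|f\|_{L^2(\tau)}^q\Big)^{1/q},
\end{equation}
where $\alpha$ is dyadic and $C_\alpha=\alpha^{\frac n2-\frac{n+2}q}(R\alpha^2)^{\kappa+\epsilon}$.
\end{lemma}

\begin{proof}
Fix a large dyadic number $L$, depending on $\epsilon$. The neighbourhoods will be small in terms of $L$.

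{\it Rescaling.} Let $f_1,f_2$ be supported in $\Xi$ and in cubes $\tau_1,\tau_2\in\mathcal D_\alpha$. Suppose that either $\alpha\leq\operatorname{dist}(\tau_1,\tau_2)\lesssim L\alpha$ and $\mu:=R\alpha^2\gtrsim1$, or $\tau_1=\tau_2$ and $\mu\sim1$. We claim that
\begin{equation}\label{bil}
R^{\frac{n+1}q}\big\||Tf_1Tf_2|^{1/2}\big\|_{L^q(\R\times Z)}\lesssim C_\alpha\big(\|f_1\|_2\|f_2\|_2\big)^{1/2}.
\end{equation}
In both cases $\alpha$ is small. Pick $\bar\xi\in\tau_1$ and change variables by
\[
\xi=\bar\xi+\alpha\eta,\qquad\alpha y=te_1+S_\xi(z,\bar\xi).
\]
Then $z=z(\alpha y-te_1)$, where $z(\cdot)$ is the inverse of $S_\xi(\cdot,\bar\xi)$. Up to a term independent of $\eta$, the phase becomes $\mu\phi$, with
\[
\phi=y\cdot\eta+\int_0^1(1-s)\langle S_{\xi\xi}(z,\bar\xi+s\alpha\eta)\eta,\eta\rangle\dd s .
\]
For a given $y$, the time $t$ is confined to a short interval. So the image of $\R\times Z$ is covered by boxes $Q_k=I_k\times(k+[0,1]^n)$, one for each $k\in\Z^n$, where the $I_k$ have a fixed small length. On $Q_k$,
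\[
\phi=y\cdot\eta+\tfrac12\langle B_k(t)\eta,\eta\rangle+O(\alpha)\quad\text{in }C^\infty,\qquad B_k(t)=S_{\xi\xi}(z(\alpha k-te_1),\bar\xi).
\]
Differentiating $|S_z|_g^2=\xi_1$ once in $\xi$ shows that $\dot z=-2g^{-1}S_z$. Differentiating it twice then gives $B_k'=2S_{\xi z}g^{-1}S_{z\xi}\geq c>0$. Thus \eqref{lee} holds uniformly on the boxes $Q_k$. When $\mu\sim1$ it holds trivially, without separation.

Let $F_j(\eta)=f_j(\bar\xi+\alpha\eta)$, and insert into $T_\mu F_j$ a smooth cutoff to a slight enlargement of the rescaled cube. Write $F_j=\sum_{l\in\Z^n}F_{j,l}$, where $\hat F_{j,l}$ is the restriction of $\hat F_j$ to $-\mu(l+[0,1)^n)$. On $Q_k$ we have $\partial_\eta\phi=k+O(1)$. So for large $|k-l|$, integration by parts shows that $F_{j,l}$ contributes $O((\mu|k-l|)^{-N}\|F_{j,l}\|_2)$ there.

Apply \eqref{lee} to the product of the remaining terms, and the trivial $L^2\to L^\infty$ bound in the cross terms. We get
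\[
\|T_\mu F_1T_\mu F_2\|_{L^{q/2}(Q_k)}\lesssim\mu^{2(-\frac{n+1}q+\kappa+\epsilon)}c_{1,k}c_{2,k},\qquad c_{j,k}=\sum_l(1+|k-l|)^{-N}\|F_{j,l}\|_2 .
\]
Since $\sum_kc_{j,k}^2\lesssim\|F_j\|_2^2$ and $q/2\geq1$, we can sum in $k$. Undoing the changes of variables produces the factor $\alpha^{n/2+n/q}$, and \eqref{bil} follows.

{\it Scales above $\gamma$.} For a dyadic interval $I$, let $f_I$ be the restriction of $f$ to $\xi_1\in I$. The Whitney decomposition \cite{TVV} writes $(Tf)^2$ as a sum of products $Tf_ITf_J$ of two kinds. In the first, $|I|=|J|=\alpha\geq\gamma$, and $I,J$ are not adjacent but have adjacent parents. In the second, $|I|=|J|=\gamma$, and $I,J$ are equal or adjacent.

The Fourier transform in $t$ of $Tf_ITf_J$ is supported in $R(I+J)$. At a fixed scale the doubles of these intervals have bounded overlap. As $1\leq q/2\leq2$, the $L^{q/2}$ norms of the products therefore add in $\ell^{q/2}$ \cite[Lemma 6.1]{TVV}. Each $I\times\Theta$ lies in one cube of $\mathcal D_\alpha$, so \eqref{bil} handles the products of the first kind. For the second kind, it remains to prove \eqref{ref} when $f$ is supported in one cube of $\mathcal D_\gamma$.

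{\it Scales below $\gamma$.} We argue as in \cite{BG}. Divide a cube $\tau$ into $L^n$ equal subcubes, and let $f_\tau=f1_\tau$. Comparing each term with the largest one gives, pointwise,
\[
|Tf_\tau|\leq3^n\max_{\tau'}|Tf_{\tau'}|+L^n\max_{\tau',\tau''\text{ not adjacent}}|Tf_{\tau'}Tf_{\tau''}|^{1/2}.
\]
Bound the maxima by $\ell^q$ sums, and iterate from side $\gamma$ down to side $\sim R^{-1/2}$. The bilinear terms, and the linear terms of the last generation, are controlled by \eqref{bil}. There are at most $O(1)+\log(R^{1/2}\gamma)/\log L$ steps. So the accumulated power of $3^n$ is $O((R\gamma^2)^\epsilon)$ if $L$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
For $q$ near $q_*$ we have $2<p<q<4$. Throughout, $R/2\leq x\leq8R$, and $C_1$ is a large constant.

\medskip
{\bf Step 1. Small radii.} If $R\leq c_1\lambda$, then \eqref{small} and Lemma \ref{radial}(i) give the bound $R^{n/q}e^{-\lambda}$, which implies \eqref{loc}. The same lemma settles the case where $R$ and $\lambda$ are both bounded. From now on $R\geq c_1\lambda$ and $R$ is large. Errors $O(R^{-N})$ in the multiplier or in the kernel are then negligible, again by Lemma \ref{radial}(i).

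\medskip
{\bf Step 2. The far field.} Let $R\geq C_1\lambda$. In Lemma \ref{bessel} the phase is non-stationary away from $s=\pm\pi/2$. So, with a cutoff $\chi_1$ to a small neighbourhood of $0$,
\[
2\pi J_\nu(x)=e^{i(x-\frac{\pi\nu}2)}I(x,\nu)+\text{c.c.}+O(R^{-N}),\qquad I=\int\chi_1(y)e^{i(x(\cos y-1)+\nu y)}\dd y .
\]
The conjugate term is of the same type, with $t,\vartheta,b$ replaced by $-t,-\vartheta,\bar b$. We treat the first term.

Let $\gamma=\lambda/R$, and let $\psi\in C_c^\infty(0,\infty)$ equal $1$ on $[\frac1{50},50]$. If $R\geq\lambda^2$, put $I_0=0$. Otherwise let $I_0$ be the integral $I$ with $\chi_1(y)$ replaced by $\psi(y/\gamma)$. Then $I_1=I-I_0$ satisfies
\begin{equation}\label{sym}
|(x\partial_x)^j(\lambda\partial_\nu)^lI_1|\lesssim R^{-1/2}(1+\lambda^2/R)^{-N},\qquad\nu\in\operatorname{supp}\beta_\lambda .
\end{equation}
To see this, let $y_0=\max\{\gamma,R^{-1/2}\}$. On a dyadic region $|y|\gg y_0$, each of $x\partial_x$ and $\lambda\partial_\nu$ costs $O(Ry^2)$. The phase has derivative of size $R|y|$ there, so each integration by parts gains $(Ry^2)^{-1}$. On $|y|\lesssim y_0$ we use the trivial bound if $R\geq\lambda^2$. If $R<\lambda^2$, the phase has derivative $\gtrsim\lambda$ on what remains of this region, and each integration by parts gains $(\lambda\gamma)^{-1}=R/\lambda^2$.

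By \eqref{sym}, (a) and (d), the part of $\J_\lambda$ coming from $I_1$ has the form $e^{ix}\M(x)$ with
\begin{equation}\label{err}
\|(x\partial_x)^j\M(x)\|_{p\to q}\lesssim R^{-\frac d2}(1+\lambda^2/R)^{-N}\lambda^{A+d(\frac1p-\frac1q)}.
\end{equation}
Lemma \ref{radial}(ii) bounds the contribution of any such term by
\[
\lambda^{A+E}(\lambda^2/R)^{c_2}(1+\lambda^2/R)^{-N}\|b\|_p,\qquad c_2=\frac d2-\frac dq-\frac3{2q}+\frac1{2p'}.
\]
At $q=q_*$ we have $c_2=(n-1)(\frac12-\frac{n+1}{nq_*})>0$. So this contribution is acceptable, and \eqref{loc} is proved for $R\geq\max\{\lambda^2,C_1\lambda\}$.

\medskip
{\bf Step 3. The kernel for $\lambda\lesssim R\leq\lambda^2$.} It remains to bound $\E[\M]f$, where
\[
\M(x)=x^{-\frac{n-2}2}\int\psi(y/\gamma)e^{ix\sin(s_0-y)}e^{iyP}\tilde\beta_\lambda(P)\dd y,\qquad f=e^{-i(s_0+\vartheta)P}\beta_\lambda(P)b,
\]
and $\psi\in C_c^\infty(0,\infty)$, in the following two cases.
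\begin{itemize}
\item[(I)] $C_1\lambda\leq R\leq\lambda^2$, $s_0=\pi/2$ and $\gamma=\lambda/R$. This is the term $I_0$.
\item[(II)] $c_1\lambda\leq R\leq C_1\lambda$, $\gamma$ is a small constant, and $s_0$ belongs to a fixed finite set. Here we have split $\chi$ in Lemma \ref{bessel} by a finite partition of unity.
\end{itemize}
In both cases $K:=\lambda\gamma\sim R\gamma^2\sim\lambda^2/R$. Insert (b) and replace $y$ by $\gamma y$. The phase becomes $x\sin s_0+K\Phi$, where
\[
\Phi=\langle v/\gamma,\zeta\rangle+y|\zeta|+\frac xK\big(\sin(s_0-\gamma y)-\sin s_0\big),\qquad y\sim|\zeta|\sim1 .
\]
The last term of $\Phi$ is uniformly smooth in $(x/R,y)$.

Write $D=|v|=\operatorname{dist}(\theta,\omega)$. Unless $D\sim\gamma$, we have $|\partial_\zeta\Phi|\gtrsim1+D/\gamma$. If $D\sim\gamma$, the only possible critical point in $(y,\zeta)$ is given by
\[
\gamma y=D,\qquad\zeta/|\zeta|=-v/D,\qquad\lambda|\zeta|=x\cos(s_0-D).
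\]
The Hessian determinant there has modulus $(y/|\zeta|)^{d-1}\sim1$. Also $x^{-(n-2)/2}\gamma\lambda^dK^{-(d+1)/2}\sim1$. Stationary phase therefore gives, up to $O(\lambda^{-N})$,
\[
\M(x)(\theta,\omega)=e^{ix\sin(s_0-D)}\mathfrak a(x,\theta,\omega)+e^{ix\sin s_0}\mathcal R(x,\theta,\omega).
\]
The amplitude $\mathfrak a$ is supported where $D\sim\gamma$ and $\cos(s_0-D)\sim\lambda/R$, and
\[
|(x\partial_x)^j(\gamma\partial_{\theta,\omega})^l\mathfrak a|\lesssim1,\qquad|(x\partial_x)^j\mathcal R|\lesssim K^{-N}(1+D/\gamma)^{-N}.
\]
In case (II), $\mathcal R$ is negligible. In case (I), Young's inequality bounds $\|(x\partial_x)^j\mathcal R\|_{p\to q}$ by $K^{-N}\gamma^{d(1-1/p+1/q)}$. Together with (d), this shows that its contribution satisfies \eqref{err}.

\medskip
{\bf Step 4. The main term.} Replace $(t,r)$ by $(Rt,Rr)$, and put $z=(r,\theta)$ and $\xi=(\rho^2,\omega)$. The phase becomes $R(t\xi_1+S)$ with $S=r\rho\sin(s_0-D)$. In an orthonormal frame,
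\[
\partial_zS=\rho\Big(\sin(s_0-D),\ \cos(s_0-D)\,\frac{\exp_\theta^{-1}\omega}{D}\Big).
\]
Hence $|\partial_zS|_g^2=\xi_1$. Moreover $\xi\mapsto\partial_zS$ is a local diffeomorphism on a fixed compact set containing the support of $\mathfrak a$. In case (I), this is because $S=r\rho\cos D$ is smooth across $D=0$, and the vector in parentheses is the exponential map of the unit sphere evaluated at $\exp_\theta^{-1}\omega$. In case (II), it is because $D$ and $\cos(s_0-D)$ are bounded below. So finitely many of the neighbourhoods $Z\times\Xi$ of Lemma \ref{osc} cover this compact set.

Using finitely many charts, divide $\Sigma$ into dyadic cubes $\Theta$ whose side is a small multiple of $\gamma$. Divide the ranges of $r$ and $\xi_1$ into finitely many short intervals. On the support of $\mathfrak a$, each cube in $\omega$ interacts with $O(1)$ cubes in $\theta$, and conversely. On each such pair, expand $\mathfrak a$ in a Fourier series in $(\xi_1,\omega/\gamma)$. The coefficients decay rapidly, uniformly in $z$, and the exponentials do not change $|f|$. So we may apply Lemma \ref{osc} to each $f1_\Theta$ and add the results in $\ell^q$.

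Put $a=\frac12-\frac1p$ and $\delta=\min\{\alpha,\gamma\}$, so that $\delta\gtrsim R^{-1/2}\geq\lambda^{-1}$. By $p\leq q$, H\"older's inequality in $\xi_1$ and Lemma \ref{wave},
\[
\Big(\sum_\Theta\sum_{\tau\in\mathcal D_\alpha}\|f1_\Theta\|_{L^2(\tau)}^q\Big)^{1/q}\lesssim(\alpha\delta)^a\|b\|_p .
\]
Since $\frac n2-\frac{n+2}q=-E-na$, the main term is at most a constant times
\begin{equation}\label{sum}
K^\epsilon\sum_{R^{-1/2}\lesssim\alpha\leq1}\alpha^{-E-na}(\alpha\delta)^a(R\alpha^2)^{\kappa+\epsilon}\,\|b\|_p .
\end{equation}

We claim that
\begin{equation}\label{gap}
\kappa(q_*)<\frac{n-1}2\,a\leq(n-2)a=A .
\end{equation}
Indeed, $\frac{n+3}{2q_*}-\frac{n+1}4$ is an affine function of $a$. It is negative at $a=0$ and equals $\frac{n-1}2a$ at $a=\frac1{2(n+1)}$, while our $a$ lies strictly between these values. The second inequality in \eqref{gap} holds because $n\geq3$.

Take $q$ so close to $q_*$, and $\epsilon$ so small, that $|E|$ and $\epsilon$ are small compared with the gap in \eqref{gap}. For $\alpha\leq\gamma$, put $\mu=R\alpha^2$, so that $1\lesssim\mu\lesssim K$ and $\alpha^{-1}\sim\lambda(K\mu)^{-1/2}$. The summand in \eqref{sum} is
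\[
\alpha^{-A-E}\mu^{\kappa+\epsilon}\sim\lambda^{A+E}(K\mu)^{-\frac{A+E}2}\mu^{\kappa+\epsilon}\lesssim\lambda^{A+E}\max\big\{K^{-\frac{A+E}2},K^{\kappa+\epsilon-A-E}\big\}.
\]
There are $O(1+\log K)$ such terms. For $\alpha\geq\gamma$ the summand is comparable to
\[
\lambda^{A+E}K^{\kappa+\epsilon-A-E}(\alpha/\gamma)^{2\kappa+2\epsilon-(n-1)a-E},
\]
and these terms form a convergent geometric series. By \eqref{gap}, the quantity \eqref{sum} is $O(\lambda^{A+E}K^{-c}\|b\|_p)$ for some $c>0$. This is \eqref{loc}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

\subsection{Sufficiency for $p\geq2$}
The case $p=2$ is \eqref{str}. Let $p>2$, and write $q_*$ for the exponent in \eqref{range}. Put
\[
u_{j,\lambda}=\E[\J_\lambda]\big(1_{[2^j,2^{j+1})}b\big),\qquad c_{j,\lambda}=\lambda^A\big\|1_{[2^j,2^{j+1})}\tilde\beta_\lambda(P)b\big\|_p .
\]
Since $p\geq2$, (a) gives $\sum c_{j,\lambda}^p\lesssim\|\Lambda^Ab\|_p^p$. Proposition \ref{local} and scaling give, for $q$ near $q_*$,
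\[
\|u_{j,\lambda}\|_{q,R}\lesssim(2^{-j}\lambda)^E\min\{2^jR\lambda^{-2},\,2^{-j}R^{-1}\lambda^2\}^c\,c_{j,\lambda}.
\]

Let $u_k$ be the sum of the $u_{j,\lambda}$ with $2^{-j}\lambda=2^k$, and let $c_k$ be the $\ell^p$ norm of the corresponding $c_{j,\lambda}$. For these terms $2^jR\lambda^{-2}=2^{-k}R/\lambda$. Young's inequality for sums over the dyadic numbers $R$ and $\lambda$, together with $p\leq q$, yields
\[
\|u_k\|_{L^q(\R\times M)}\lesssim2^{k(n+2)(\frac1q-\frac1{q_*})}c_k .
\]
Use this for the two exponents $1/q_\pm=1/q_*\pm\epsilon$. Since $L^{q_*}=(L^{q_+},L^{q_-})_{1/2,q_*}$, the discrete $J$-method of real interpolation \cite[Chapter 3]{BL} gives
\[
\|u\|_{q_*}\lesssim\Big(\sum_kc_k^{q_*}\Big)^{1/q_*}\leq\Big(\sum_kc_k^{p}\Big)^{1/p}\lesssim\|\Lambda^Ab\|_p .
\]

\subsection{Sufficiency for $p<2$}\label{sub}
We use \eqref{small} for $x\leq c_1\lambda$, and Lemmas \ref{bessel} and \ref{kernel} for $x\geq c_1\lambda$. They give
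\begin{equation}\label{one}
\sup_x\|\J_\lambda(x)\|_{1\to\infty}\lesssim\lambda^{-\frac{n-2}2}\lambda^{d-1}=\lambda^{\frac{n-2}2}.
\end{equation}
The same bound holds for $\E[\J_\lambda]:L^1\to L^\infty$. Interpolation with \eqref{str} gives $\|\E[\J_\lambda]b\|_q\lesssim\lambda^A\|b\|_p$. Since $1<p\leq2\leq q<\infty$, (a) and Minkowski's inequality now give
\[
\|u\|_q^2\lesssim\sum_\lambda\|\E[\J_\lambda]b\|_q^2\lesssim\sum_\lambda\lambda^{2A}\|\tilde\beta_\lambda(P)b\|_p^2\lesssim\|\Lambda^Ab\|_p^2 .
\]

\subsection{Necessity}
Choose a sign $\pm$ and a point $(\theta_0,\zeta_0)$ at which the rank $k=k_\vartheta$ is attained. The rank is then constant near $\zeta_0$. Let $Q$ be a pseudodifferential operator of order zero, elliptic at the corresponding covector and microsupported close to it. Put
\[
w=\beta_\lambda(P)Q\delta_{\theta_0},\qquad f=e^{i(\vartheta\pm\pi/2)P}w .
\]
Then $\|w\|_2^2\sim\lambda^d$ and $\|w\|_{q'}\lesssim\lambda^{d/q}$.

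The distribution $e^{i(\vartheta\pm\pi/2)P}Q\delta_{\theta_0}$ is Lagrangian of order $d/4$, and its Lagrangian projects to $\Sigma$ with constant rank $k$. It is therefore conormal to a $k$-dimensional submanifold $\{y''=0\}$. That is, up to a smooth function it equals $\int_{\R^{d-k}}e^{iy''\cdot\tau}\mathfrak a(y,\tau)\dd\tau$ with $\mathfrak a\in S^{k/2}$ \cite[\S25.1]{Ho}. Hence
\[
|f|\lesssim\lambda^{d-k/2}(1+\lambda|y''|)^{-N},\qquad\|f\|_p\lesssim\lambda^{d-\frac k2-\frac{d-k}p}.
\]

Fix a nonzero bump function $\phi\geq0$ supported in $[-1,1]$. Let $R=L\lambda^2$ with $L$ a large constant, and take $b=\phi(10\sqrt R(\rho-1))f$. For $x\geq\nu^2\geq1$,
\[
J_\nu(x)=(2\pi x)^{-1/2}\big(e^{i(x-\frac{\pi\nu}2-\frac\pi4)}+e^{-i(x-\frac{\pi\nu}2-\frac\pi4)}\big)+O(\nu^2x^{-3/2}).
\]
This follows from Gronwall's inequality applied to $Y''+Y=(\nu^2-\frac14)x^{-2}Y$, where $Y=x^{1/2}J_\nu$.

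Insert this expansion into $\langle u(t,r,\cdot),w\rangle$ for $R\leq r\leq2R$ and $|2t\pm r|\leq\sqrt R$. The phase $t\rho^2\pm r\rho$ varies by less than $\frac12$ on the support of $b$. So the term with the chosen sign has size $\sim R^{-(d+1)/2}\|w\|_2^2$. The other term is smaller by a factor $O(R^{-1/2})$, by integration by parts in $\rho$. The remainder is smaller by a factor $O(1/L)$. H\"older's inequality thus gives
\[
\|u(t,r,\cdot)\|_{L^q(\Sigma)}\gtrsim\lambda^{-d-1}\lambda^{d-d/q}
\]
on a set of $r^{n-1}\mathrm{d}r\,\mathrm{d}t$-measure $\sim\lambda^{2d+3}$. Therefore
\[
\|u\|_q\gtrsim\lambda^{-1+\frac{n+2}q},\qquad\|\Lambda^\sigma b\|_p\lesssim\lambda^{\sigma-\frac1p}\|f\|_p\lesssim\lambda^{\sigma-1+\frac n{p'}-k(\frac12-\frac1p)}.
\]
Letting $\lambda\to\infty$ in \eqref{main} gives $\sigma\geq k(\frac12-\frac1p)$. \qed

\section{Proof of Theorem \ref{thm2}}

Here $\vartheta=0$. The loss for $p<2$ comes from the turning point $x=\nu$ of the Bessel function, that is, from $s=0$ in Lemma \ref{bessel}.

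\subsection{Sufficiency}
By compactness there are no conjugate points within some length $s_1>\pi/2$. Take $\chi$ in Lemma \ref{bessel} supported in $[-s_1,s_1]$. We may assume that $\lambda$ is large. For dyadic $\delta\in[\lambda^{-1},\lambda^{-1/3}]$ put
\[
j_\delta(x,\nu)=\frac1{2\pi}\int\chi(s/\delta)e^{i(x\sin s-\nu s)}\dd s,\qquad
\M_\delta(x)=1_{[c_1\lambda,C_1\lambda]}(x)\,x^{-\frac{n-2}2}j_\delta(x,P)\beta_\lambda(P).
\]
We claim that
\begin{gather}
\sup_x\|\J_\lambda(x)-\M_\delta(x)\|_{1\to\infty}\lesssim\delta^{-\frac{n-2}2},\label{far}\\
\|\E[\M_\delta]b\|_{q_0}\lesssim(\lambda\delta^3)^{\frac1{2(n+2)}}\|b\|_2 .\label{near}
\end{gather}

For $x\leq c_1\lambda$, \eqref{far} follows from \eqref{small}. For $x\geq c_1\lambda$, the contribution of $\chi(s)-\chi(s/\delta)$ is bounded by the second part of Lemma \ref{kernel}. For $x\geq C_1\lambda$ there remains $j_\delta=O(\delta(\lambda\delta)^{-N})$, which contributes $O(\lambda^{(n-2)/2}(\lambda\delta)^{1-N})$ by (a). This proves \eqref{far}.

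In \eqref{near}, different dyadic ranges of $\rho$ give boundedly overlapping ranges of $r$. By scaling we may thus assume $1\leq\rho\leq2$ and $r\sim\lambda$. Fix $r$ and $T\leq\lambda$. Suppose that the joint spectrum of a function $v(t,\theta)$, with respect to $(-i\partial_t,P)$, lies in $\{\nu\sim\lambda,\ |\tau-\nu^2/r^2|\lesssim1/T\}$. Then
\begin{equation}\label{xsb}
\|v\|_{L^{q_0}(\R\times\Sigma)}\lesssim\lambda^{d(\frac12-\frac1{q_0})}T^{-\frac{n+1}{2(n+2)}}\|v\|_2 .
\end{equation}
To prove this, let $q_1=2(d+2)/d$. The semiclassical Strichartz estimate of \cite{BGT}, which a smooth potential does not affect, gives after rescaling time
\[
\|e^{itP^2/r^2}\tilde\beta_\lambda(P)f\|_{L^{q_1}([0,\lambda]\times\Sigma)}\lesssim\lambda^{d(\frac12-\frac1{q_1})}\|f\|_2 .
\]
Localize $v$ to time intervals of length $\lambda$ by Schwartz cutoffs with spectrum in $[-1/\lambda,1/\lambda]$. Each piece has the form $\int_{|\tau|\lesssim1/T}e^{it\tau}e^{itP^2/r^2}f_\tau\dd\tau$. Minkowski's inequality, Cauchy--Schwarz and Plancherel's theorem give $\|v\|_{q_1}\lesssim\lambda^{d(1/2-1/q_1)}T^{-1/2}\|v\|_2$. H\"older's inequality between $L^2$ and $L^{q_1}$ then gives \eqref{xsb}.

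Since $\lambda\delta^3\leq1$, the factor $e^{ix(\sin s-s)}$ is smooth at scale $\delta$ for $x\lesssim\lambda$. Hence $|j_\delta|\lesssim\delta(1+\delta|x-\nu|)^{-N}$. Split $j_\delta$ into pieces of size $O(2^{-kN}\delta)$ supported in $|x-\nu|\leq2^k/\delta$, $k\geq0$. For the $k$-th piece, \eqref{xsb} applies with $T=2^{-k}\lambda\delta$, and Plancherel's theorem gives
\[
\|v\|_2\lesssim2^{-kN}\lambda^{-\frac{n-2}2}\delta\,G(r),\qquad G(r)=\|1_{\{|r\rho-P|\leq2^k/\delta\}}b\|_2 .
\]
We have $G\leq\|b\|_2$ and $\int G^2\dd r\lesssim2^k\delta^{-1}\|b\|_2^2$. Integrating in $r$ and summing in $k$, we obtain the constant
\[
\lambda^{d(\frac12-\frac1{q_0})}(\lambda\delta)^{-\frac{n+1}{2(n+2)}}\cdot\lambda^{-\frac{n-2}2}\delta\cdot\lambda^{\frac d{q_0}}\delta^{-\frac1{q_0}}=(\lambda\delta^3)^{\frac1{2(n+2)}}.
\]
This proves \eqref{near}.

Let $\delta_0\sim\lambda^{-1/3}$ be the largest $\delta$, put $\M_{1/(2\lambda)}=0$, and write
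\[
\J_\lambda=(\J_\lambda-\M_{\delta_0})+\sum_\delta(\M_\delta-\M_{\delta/2}).
\]
By \eqref{str}, \eqref{one}, \eqref{far} and \eqref{near}, the term of index $\delta$ has $L^1\to L^\infty$ norm $O(\delta^{-(n-2)/2})$ and $L^2\to L^{q_0}$ norm $O((\lambda\delta^3)^{1/(nq_0)})$. The first term obeys the same bounds with $\delta=\delta_0$. By interpolation,
\[
\|\E[\J_\lambda]b\|_q\lesssim\sum_{\lambda^{-1}\leq\delta\leq\lambda^{-1/3}}\delta^{-A}(\lambda\delta^3)^{\frac1{nq}}\,\|b\|_p .
\]
The sum is $O(\lambda^{\sigma_*})$ unless $A=3/(nq)$, that is, unless $q=\frac{2(n^2-1)}{n(n-2)}$. In that case it is $O(\lambda^{\sigma_*}\log\lambda)$. We sum in $\lambda$ as in Section \ref{sub}.

\subsection{Necessity}
We may assume $\sigma\geq0$.

\medskip
$\bullet$ Concentration on a ray. Let $w=\beta_\lambda(P)\delta_{\theta_0}$ and $b=\psi(\rho)w$, where $0\leq\psi\in C_c^\infty(0,4)$ equals $1$ on $[\frac14,2]$. Then $\|\Lambda^\sigma b\|_p\lesssim\lambda^{\sigma+d/p'}$. Put $\psi_t=e^{it\rho^2}\rho^{n/2}\psi$.

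Let $|t|\leq\frac1{10}$ and $\lambda\leq r\leq2\lambda$. Use Lemma \ref{bessel} and integrate in $\rho$ first, which localizes to $|s|\lesssim1/r$ with rapidly decreasing tails. Replacing $\sin s$ by $s$ and using Fourier inversion, we find
\[
\int J_\nu(r\rho)\psi_t(\rho)\dd\rho=r^{-1}\psi_t(\nu/r)+O(\lambda^{-2}).
\]
For $\nu\in\operatorname{supp}\beta_\lambda$ the real part of $\psi_t(\nu/r)$ is $\gtrsim1$. Thus $|\langle u(t,r,\cdot),w\rangle|\gtrsim\lambda^{d-n/2}$. Since $\|w\|_{q'}\lesssim\lambda^{d/q}$, we get $\|u\|_q\gtrsim\lambda^{(n-2)/2+1/q}$. Hence
\[
\sigma\geq\frac{n-2}2+\frac1q-\frac d{p'}=A-\frac2{nq}.
\]

\medskip
$\bullet$ Concentration at the Airy scale. Recall that $\mu^{1/3}J_\mu(\mu)\to c_0>0$ \cite[\S8.2]{Wa}. For large $\mu$, $|x-\mu|\leq\mu^{1/3}$ and all $\nu\geq0$,
\begin{equation}\label{airy}
|J_\nu(x)-J_\mu(\mu)|\lesssim\mu^{-2/3}(1+|\nu-\mu|+|x-\mu|).
\end{equation}
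If $|\nu-\mu|\geq\mu^{1/3}$, this follows from the uniform bound $|J_\nu(x)|\lesssim x^{-1/3}$. Otherwise, differentiate the integral in Lemma \ref{bessel} in $x$ or $\nu$ and remove the common main part as follows. Each derivative brings down a factor $O(|s|)$. The phase has derivative $\gtrsim\mu s^2$ for $|s|\gg\mu^{-1/3}$, so one integration by parts there shows that both derivatives are $O(\mu^{-2/3})$.

Let $\alpha=\lambda^{-1/3}$, and let $(y_1,y')$ be Fermi coordinates along a geodesic of $\Sigma$. With $\phi\geq0$ denoting bump functions supported in unit balls, and $\epsilon$ small, put
\[
b=\phi\Big(\frac{\rho-1}{\epsilon\alpha}\Big)\,e^{i\lambda\rho y_1}\,\phi\Big(\frac{\epsilon y_1}\alpha\Big)\phi\Big(\frac{\epsilon y'}{\alpha^2}\Big).
\]
The metric is Euclidean up to $O(|y'|^2)$. So for $\lambda$ large in terms of $\epsilon$, direct differentiation gives $\|(P^2-\lambda^2\rho^2)b(\rho)\|_2\lesssim\epsilon\lambda^{4/3}\|b(\rho)\|_2$. Hence $\|(P-\lambda\rho)b(\rho)\|_2\lesssim\epsilon\lambda^{1/3}\|b(\rho)\|_2$.

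For $|r-\lambda|\leq\epsilon\lambda^{1/3}/2$, apply \eqref{airy} with $\mu=\lambda\rho$, and then Plancherel's theorem in $t$. This gives
\[
\Big\|c_0^{-1}\lambda^{\frac{n-2}2+\frac13}u(\cdot,r,\cdot)-v\Big\|_{L^2(\R\times\Sigma)}\lesssim\epsilon\|b\|_2,\qquad v=\int e^{it\rho^2}b\dd\rho .
\]
Consider the set
\[
G=\big\{|y_1|\leq\alpha/\epsilon,\ |y'|\leq\alpha^2/\epsilon,\ |2t+\lambda y_1|\leq1/(\epsilon\alpha)\big\}.
\]
On $G$ the phase $t\rho^2+\lambda\rho y_1$ differs from its value at $\rho=1$ by at most $1+O(\epsilon)$. So $\|v\|_{L^2(G)}\gtrsim\|b\|_2$, with a constant independent of $\epsilon$.

Now fix $\epsilon$ small. Then $|G|\sim\alpha^{2(n-2)}$, $\|b\|_2\sim\alpha^{n-1}$ and $\|b\|_p\sim\alpha^{2(n-1)/p}$. H\"older's inequality on $G$ and integration in $r$ give
\[
\|u\|_q\gtrsim(\lambda^{n-1}\alpha^{-1})^{\frac1q}\,\lambda^{-\frac{n-2}2-\frac13}\,\alpha^{n-1}\,\alpha^{2(n-2)(\frac1q-\frac12)}\sim\lambda^{A/3}\|b\|_p .
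\]
Finally, $\|\Lambda^\sigma b\|_p\lesssim\lambda^\sigma\|b\|_p$, by differentiation when $\sigma$ is an even integer and by interpolation otherwise. Hence $\sigma\geq A/3$. \qed

\section{Proof of Theorem \ref{thm3}}

We may take $\Sigma=\R/\ell\Z$. By (d) with $A=0$, or by the representation below, $e^{i\vartheta P}$ is bounded on $L^p(\Sigma)$. So we may assume $\vartheta=0$.

The remainder in Lemma \ref{bessel} gives a family of operators of $L^p\to L^q$ norm $O((1+x)^{-N})$. By Lemma \ref{radial}(i) and scaling, its piece with $\rho\sim2^j$ and $r\sim2^{-j}R$ has norm $O(R^{2/q}(1+R)^{-N})$. Since $p\leq q$, Young's inequality sums these pieces.

For the main term, let $P_0=(-\partial_\theta^2)^{1/2}$. Then $P-P_0$ has order $-1$, and $e^{-isP}e^{isP_0}$ is a smooth family of pseudodifferential operators of order zero. Thus
\[
e^{-isP}f(\theta)=\sum_\pm\sum_{k\in2\pi\Z/\ell}\mathfrak a_\pm(s,\theta,k)\hat f(k)e^{ik(\theta\mp s)},
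\]
where the $\mathfrak a_\pm$ are symbols of order zero in $k$, smooth in $(s,\theta)$.

Let $0\leq\theta\leq\ell$ and substitute $\omega=\theta\mp s$, which we may restrict to $[-\pi,\ell+\pi]$. Expand $\chi(s)\mathfrak a_\pm(s,\theta,k)$ as a Fourier integral in $s$ and a Fourier series in $\theta$. By the Marcinkiewicz theorem the coefficients are $L^p$ multipliers in $k$, with rapidly decreasing norms. It therefore suffices to bound, by $\|F\|_p$, the $L^q$ norm of
\[
\int_0^\infty\!\!\int_{-\pi}^{\ell+\pi}e^{it\rho^2\pm ir\rho\sin(\theta-\omega)}F(\rho,\omega)\,\rho\dd\omega\dd\rho .
\]
Divide the ranges of $\theta$ and $\omega$ into finitely many intervals of length at most $1$. We have $\pm r\rho\sin(\theta-\omega)=X\cdot\xi$, where $X=r(\cos\theta,\sin\theta)$ and $\xi=\pm\rho(-\sin\omega,\cos\omega)$. So each piece is a free Schr\"odinger wave on a sector of $\R^2$, and \eqref{euc} applies. \qed

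\end{document}
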